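\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathsf{B}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Kl}{\mathsf{Kleisli}}
\newcommand{\UnivCat}{\mathsf{UnivCat}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vc}{\,\bullet\,}
\newcommand{\wl}{\mathbin{\vartriangleleft}}
\newcommand{\wri}{\mathbin{\vartriangleright}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
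\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newenvironment{construction}[1]
  {\pushQED{\qed}\begin{constr}[for Problem~\ref{#1}]}
  {\popQED\end{constr}}

\title{Monads and Adjunctions in Bicategories, via Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short and complete proofs of the main theorems of van der Weide's
formal theory of monads in univalent foundations: adjunctions in a bicategory
induce monads, and a monad with an Eilenberg-Moore object is induced by an
adjunction. We treat associators and unitors as homomorphisms of actions.
Both directions then follow from the same two lemmas, without a coherence
theorem or a Yoneda lemma, and these lemmas also show that monadicity is
representable. For the univalent Kleisli category, one split coequalizer
replaces the universal property of the Rezk completion.
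\end{abstract}

\section{Introduction}
\label{sec:intro}

Ordinary, enriched and monoidal monads are all monads in suitable
bicategories, so Street's formal theory of monads \cite{Street} treats them
at once. At its center is the passage between monads and adjunctions.
Van der Weide \cite{vdW25} established this passage for bicategories in
univalent foundations and applied it to Kleisli categories. His results are
as follows.

\begin{thm}
\label{thm:main}
Let $\B$ be a bicategory.
\begin{enumerate}
\item Every adjunction in $\B$ induces a monad.
\item If a monad $m$ in $\B$ has an Eilenberg-Moore object, then the
  projection from that object has a left adjoint, and the induced monad is
  adjoint equivalent to $m$ in the bicategory $\Mnd(\B)$ of monads.
\item Eilenberg-Moore categories are Eilenberg-Moore objects in the
  bicategory $\UnivCat$ of univalent categories, and univalent Kleisli
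  categories are Eilenberg-Moore objects in $\UnivCat^{\op}$. Every monad on
  a univalent category is induced by an adjunction with either of them.
\item An adjunction in $\B$ whose monad has an Eilenberg-Moore object is
  monadic exactly when it is representably monadic.
\end{enumerate}
\end{thm}

Parts (1) and (2) are called the main theorems in \cite{vdW25}. There are two
difficulties in proving Theorem~\ref{thm:main}. The first is that every monad
law, algebra law and triangle equality contains associators and unitors. One
can remove these with a coherence theorem, absorb them into the bicategorical
Yoneda lemma, or push them through each law in turn. We do none of these.
Associativity of an action says that the action is a \emph{homomorphism}, and
the pentagon says that the associator is a homomorphism. So we prove
associativity laws by composing homomorphisms. For instance, the counit
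$\eps$ of an adjunction and the action $\xi$ on the right adjoint $r$ are
related by
\[
  \xi = \alpha \vc \eps \wri r \vc \lambda .
\]
Every factor on the right is a homomorphism, so $\xi$ is associative.
Conversely, if $\xi$ is associative, then $\alpha^{-1}\vc\xi\vc\lambda^{-1}$
is a homomorphism, and the universal property yields $\eps$. Beyond the
standard identities for unitors, the proofs of (1) and (2) together use the
pentagon twice: once in Lemma~\ref{lem:hom} and once in
Lemma~\ref{lem:counit}.

The second difficulty is specific to our foundations, and we describe it
next.

\subsection*{Foundations}
Our setting is univalent foundations \cite{HoTT}, without choice or excluded
middle. Statements that ask for data are posed as problems and solved by
constructions. Theorem~\ref{thm:main} does not require $\B$ to be univalent.

The objects of the univalent Kleisli category are the algebras that are
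\emph{merely} isomorphic to free ones \cite{ANST}. Hence we cannot choose
generators in order to define a functor on it. In \cite{vdW25}, and in the
enriched sequel \cite{vdW26}, this is resolved in three steps: one proves a
universal property for a second, non-univalent Kleisli category, constructs a
weak equivalence between the two, and applies the universal property of the
Rezk completion \cite[Theorem~8.4]{AKS}. We define the required functor
directly, by a coequalizer that does not mention generators.

\subsection*{Formalization}
The development in \cite{vdW25} is checked in Coq, and that paper leaves most
equations between 2-cells to the formalization. The present proofs have not
been formalized. They are given in the text, with associators and unitors, and
they use no result of \cite{vdW25}.

\subsection*{Related work}
The theorems, and the formulas for the adjoints, units and counits, are due to
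Street \cite{Street} for strict 2-categories and to van der Weide \cite{vdW25}
in the present setting. See also Lack's survey \cite{Lack}, and Lauda
\cite{Lauda} for the approach through the Yoneda lemma. That the structure map
of an algebra is a homomorphism goes back to Eilenberg and Moore \cite{EM}.
Like Gambino and Joyal \cite{GJ}, we describe Eilenberg-Moore objects in
bicategories as universal modules. In a strict 2-category, our proof of (2)
reduces to the classical one. What we add is an arrangement of the argument
that stays short in an arbitrary bicategory and that also gives (1) and (4).

The ingredients of Section~\ref{sec:kleisli} are classical too. Kleisli
adjunctions are known to be recognizable by the surjectivity of the left
adjoint on objects (see \cite{Hermida} for a strict version), and the split
coequalizer is the one from Beck's theorem \cite[VI.6--7]{MacLane}, taken for
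a right action. Eliminating a truncation by uniqueness up to unique
isomorphism is the technique of Ahrens, Kapulkin and Shulman \cite{AKS}.
Condition (b) of Theorem~\ref{thm:monadic} is used as the definition of
monadicity in, for example, \cite{DR}.

\subsection*{Overview}
Sections~\ref{sec:prelim} and~\ref{sec:mnd} fix notation for bicategories and
monads. Section~\ref{sec:em} sets up actions and Eilenberg-Moore objects, and
Section~\ref{sec:kleisli} completes part (3). We prove parts (1) and (2) in
Section~\ref{sec:adj}, which does not depend on Section~\ref{sec:kleisli}, and
part (4) in Section~\ref{sec:monadic}.

\section{Preliminaries}
\label{sec:prelim}

We use bicategories as defined in \cite[Definition~2.1]{AFMVW}, so 2-cells
form sets. Composition is diagrammatic, written $f\cdot g$ for 1-cells and
$\sigma\vc\tau$ for 2-cells. Identity 1-cells are written $1$ and identity
2-cells $\id$. The whiskerings $f\wl\tau$ and $\tau\wri g$ bind more tightly
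than $\bullet$. The unitors and the associator are
\[
  \lambda_f : 1\cdot f\To f,\qquad \rho_f : f\cdot 1\To f,\qquad
  \alpha_{f,g,h} : f\cdot(g\cdot h)\To(f\cdot g)\cdot h .
\]
By \emph{naturality} we mean the naturality of these cells together with the
interchange law. The remaining axioms are the pentagon and the triangle:
\begin{gather}
  \alpha_{f,g,h\cdot i}\vc\alpha_{f\cdot g,h,i}
  = f\wl\alpha_{g,h,i}\vc\alpha_{f,g\cdot h,i}\vc\alpha_{f,g,h}\wri i,
  \tag{P}\label{eq:P}\\
  \alpha_{f,1,g}\vc\rho_f\wri g = f\wl\lambda_g .
  \tag{T}\label{eq:T}
\end{gather}
We also use Kelly's identities for unitors (\cite{Kelly}, and
\cite[Section~2.2]{JY} for bicategories). They are equational consequences of
the axioms, so they hold in our foundations:
\begin{equation}
  \alpha_{1,f,g}\vc\lambda_f\wri g=\lambda_{f\cdot g},\qquad
  \alpha_{f,g,1}\vc\rho_{f\cdot g}=f\wl\rho_g,\qquad
  \lambda_1=\rho_1 .
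  \tag{U}\label{eq:U}
\end{equation}

\begin{defi}
\label{def:adj}
\textbf{Adjunction data} consist of 1-cells $l:x\to y$ and $r:y\to x$ and
2-cells $\eta:1\To l\cdot r$ and $\eps:r\cdot l\To 1$. They form an
\textbf{adjunction} $l\dashv r$ if both of
\[
  \Delta_l=\lambda^{-1}\vc\eta\wri l\vc\alpha^{-1}\vc l\wl\eps\vc\rho,
  \qquad
  \Delta_r=\rho^{-1}\vc r\wl\eta\vc\alpha\vc\eps\wri r\vc\lambda
\]
are identities. If moreover $\eta$ and $\eps$ are invertible, then $l$ is an
\textbf{adjoint equivalence}.
\end{defi}

In the last case $r$ is an adjoint equivalence too, since the two composites
for $(r,l,\eps^{-1},\eta^{-1})$ are $\Delta_r^{-1}$ and $\Delta_l^{-1}$. The
identity adjoint equivalence is $(1,1,\lambda_1^{-1},\lambda_1)$.

A functor is an \textbf{equivalence} if it is fully faithful and split
essentially surjective. This is logically equivalent to having an inverse up
to natural isomorphism, and to being an adjoint equivalence
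\cite[Section~9.4]{HoTT}. A category is \textbf{univalent} if the canonical
maps from identities of objects to isomorphisms are equivalences of types.
A bicategory is \textbf{locally univalent} if its hom-categories $\B(w,x)$ are
univalent. It is \textbf{univalent} if, in addition, the canonical maps from
identities of objects to adjoint equivalences are equivalences of types.
We write $\B^{\op}$ for $\B$ with its 1-cells reversed.

\section{The Bicategory of Monads}
\label{sec:mnd}

\begin{defi}
A \textbf{monad} $m=(x,t,\eta,\mu)$ consists of a 1-cell $t:x\to x$ and
2-cells $\eta:1\To t$ and $\mu:t\cdot t\To t$ such that
\begin{equation}
\label{eq:monad}
  \rho^{-1}\vc t\wl\eta\vc\mu=\id,\qquad
  \alpha^{-1}\vc t\wl\mu\vc\mu=\mu\wri t\vc\mu,\qquad
  \lambda^{-1}\vc\eta\wri t\vc\mu=\id .
\end{equation}
\end{defi}

The identity monad on $x$ is $(x,1,\id,\lambda_1)$. Monads are the objects of
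the bicategory $\Mnd(\B)$. A 1-cell $m_1\to m_2$ is a pair of $p:x_1\to x_2$
and a \emph{structure cell} $\theta:p\cdot t_2\To t_1\cdot p$ such that
\begin{equation}
\label{eq:mor}
  \rho^{-1}\vc p\wl\eta_2\vc\theta=\lambda^{-1}\vc\eta_1\wri p,\qquad
  p\wl\mu_2\vc\theta=\theta^{(2)}\vc\mu_1\wri p,
\end{equation}
where $\theta^{(2)}=\alpha\vc\theta\wri t_2\vc\alpha^{-1}\vc t_1\wl\theta\vc\alpha$.
A 2-cell $(p,\theta)\To(p',\theta')$ is a 2-cell $\tau:p\To p'$ with
\begin{equation}
\label{eq:cell}
  \tau\wri t_2\vc\theta'=\theta\vc t_1\wl\tau .
\end{equation}
The identity on $m$ is $1_m=(1,\iota_t)$ with
$\iota_t=\lambda_t\vc\rho_t^{-1}$, and composition is given by
\begin{equation}
\label{eq:comp}
  (p,\theta)\cdot(q,\sigma)=
  (p\cdot q,\ \alpha^{-1}\vc p\wl\sigma\vc\alpha\vc\theta\wri q\vc\alpha^{-1}).
\end{equation}
The operations on 2-cells, the unitors and the associators are those of $\B$.

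For monads $m$ and $m'$ on the same object, a \textbf{monad map} is a 2-cell
$\psi:t\To t'$ with $\eta\vc\psi=\eta'$ and
$\mu\vc\psi=(\psi*\psi)\vc\mu'$, where $\psi*\psi=t\wl\psi\vc\psi\wri t'$.
The inverse of an invertible monad map is again a monad map. Our proof of
Theorem~\ref{thm:main}(2) produces an invertible monad map, and the next
construction converts it to the form in the statement.

\begin{problem}
\label{prob:iso}
Given an invertible monad map $\psi$ from $m$ to $m'$, to construct an adjoint
equivalence between $m$ and $m'$ in $\Mnd(\B)$.
\end{problem}

\begin{construction}{prob:iso}
\label{con:iso}
Put $\theta=\iota_t\vc\psi\wri1=1\wl\psi\vc\iota_{t'}$. Naturality gives
$\theta^{(2)}=\iota_t^{(2)}\vc(\psi*\psi)\wri1$. So postcomposing the laws
\eqref{eq:mor} for $1_m$ with $\psi\wri1$ shows that $J(\psi)=(1,\theta)$ is a
1-cell $m'\to m$. In the structure cell \eqref{eq:comp} of
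$J(\psi^{-1})\cdot J(\psi)$, the two occurrences of $\psi$ cancel:
\[
  1\wl(\psi\wri1)\vc\alpha\vc(1\wl\psi^{-1})\wri1=\alpha .
\]
What remains is the structure cell of $1_m\cdot1_m$. Therefore $\lambda_1$ is
an invertible 2-cell $J(\psi^{-1})\cdot J(\psi)\To1_m$, and symmetrically
$J(\psi)\cdot J(\psi^{-1})\To1_{m'}$. We take $\lambda_1^{-1}$ as unit and
$\lambda_1$ as counit. The triangle equalities are checked on underlying
2-cells, where they are those of the identity adjoint equivalence.
\end{construction}

For completeness we also give a direct proof of the univalence result of
\cite{vdW25}. It is not used for Theorem~\ref{thm:main}. We need two general
facts. A family of maps $(a=b)\to P(b)$, for fixed $a$, consists of
equivalences exactly when $\sum_b P(b)$ is contractible
\cite[Theorem~5.8.2]{HoTT}. In a locally univalent bicategory, being an
adjoint equivalence is a proposition \cite[Proposition~3.11]{AFMVW}.

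\begin{prop}
For a univalent bicategory $\B$, the bicategory $\Mnd(\B)$ is univalent.
\end{prop}

\begin{proof}
The two total types in question contain identities, so it suffices to show
that they are propositions.

Fix a 1-cell $(p,\theta)$. By \eqref{eq:cell}, a 2-cell of $\Mnd(\B)$ is
invertible exactly when it is invertible in $\B$. The pairs
$(p',\tau:p\cong p')$ form a contractible type, and \eqref{eq:cell} determines
$\theta'$ from such a pair. This proves local univalence.

Now let $(p,\theta):m\to m'$ be an adjoint equivalence with inverse
$(q,\sigma)$. Then $p$ and $q$ are adjoint equivalences in $\B$. Both
composites are isomorphic to identities, so by \eqref{eq:cell} their structure
cells are invertible. By \eqref{eq:comp}, $\theta\wri q$ is a split
epimorphism and $q\wl\theta$ is a split monomorphism. Whiskering with $q$ on
either side is fully faithful, so $\theta$ is invertible. Hence the type of
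adjoint equivalences out of $m$ embeds into the type of all $m'$ and
$(p,\theta):m\to m'$ with $p$ an adjoint equivalence and $\theta$ invertible.
The latter is a proposition. Indeed, univalence of $\B$ contracts $(x',p)$ to
$(x,1)$. The pairs $(t',\theta:1\cdot t'\cong t\cdot1)$ then form a
contractible type by local univalence. Finally, \eqref{eq:mor} determines
$1\wl\eta'$ and $1\wl\mu'$, and thus $\eta'$ and $\mu'$.
\end{proof}

\section{Actions and Eilenberg-Moore Objects}
\label{sec:em}

We begin with an arbitrary 1-cell $t:x\to x$ and impose no laws.

\begin{defi}
An \textbf{action} with domain $w$ is a pair $A=(a,\xi)$ of a 1-cell
$a:w\to x$ and a 2-cell $\xi:a\cdot t\To a$. A \textbf{homomorphism}
$(a,\xi)\to(a',\xi')$ is a 2-cell $h:a\To a'$ with
$\xi\vc h=h\wri t\vc\xi'$. The \textbf{restriction} of $A$ along $g:v\to w$ is
\[
  g^*A=(g\cdot a,\ g^*\xi),\qquad g^*\xi=\alpha^{-1}_{g,a,t}\vc g\wl\xi .
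\]
\end{defi}

Identities, composites and inverses of homomorphisms are homomorphisms. The
following lemma supplies all the others that we need.

\begin{lem}
\label{lem:hom}
For every action $A=(a,\xi)$, the following are homomorphisms.
\begin{enumerate}
\item $\tau\wri a:g^*A\to g'^*A$, for every 2-cell $\tau:g\To g'$;
\item $g\wl h:g^*A\to g^*A'$, for every homomorphism $h:A\to A'$;
\item $\lambda_a:1^*A\to A$;
\item $\alpha_{f,g,a}:f^*g^*A\to(f\cdot g)^*A$.
\end{enumerate}
\end{lem}

\begin{proof}
Each item is one line. We use naturality throughout, \eqref{eq:U} in the third
line, and \eqref{eq:P} for $f,g,a,t$ in the fourth.
\begin{align*}
  g^*\xi\vc\tau\wri a
   &=\alpha^{-1}\vc\tau\wri(a\cdot t)\vc g'\wl\xi
    =(\tau\wri a)\wri t\vc g'^*\xi,\\
  g^*\xi\vc g\wl h
   &=\alpha^{-1}\vc g\wl(h\wri t)\vc g\wl\xi'
    =(g\wl h)\wri t\vc g^*\xi',\\
  1^*\xi\vc\lambda_a
   &=\alpha^{-1}\vc\lambda_{a\cdot t}\vc\xi
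    =\lambda_a\wri t\vc\xi,\\
  f^*g^*\xi\vc\alpha_{f,g,a}
   &=\alpha^{-1}\vc f\wl\alpha^{-1}\vc\alpha_{f,g,a\cdot t}\vc(f\cdot g)\wl\xi
    =\alpha_{f,g,a}\wri t\vc(f\cdot g)^*\xi .\qedhere
\end{align*}
\end{proof}

Next let $\eta:1\To t$ and $\mu:t\cdot t\To t$ be 2-cells, still without laws.
Then $M=(t,\mu)$ is an action.

\begin{defi}
An action $A=(a,\xi)$ is \textbf{unital} if $\rho^{-1}\vc a\wl\eta\vc\xi=\id$.
It is \textbf{associative} if $\xi$ is a homomorphism $a^*M\to A$. It is an
\textbf{algebra} if it is both.
\end{defi}

Unfolded, associativity is the usual law
$\alpha^{-1}\vc a\wl\mu\vc\xi=\xi\wri t\vc\xi$. In particular, the first two
monad laws \eqref{eq:monad} say precisely that $M$ is an algebra.

\begin{prop}
\label{prop:restrict}
If $A$ is an algebra, then so is $g^*A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hom}, $g^*\xi$ is a composite of homomorphisms:
\[
  (g\cdot a)^*M\xrightarrow{\ \alpha^{-1}\ }g^*a^*M
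  \xrightarrow{\ g\wl\xi\ }g^*A .
\]
By naturality and \eqref{eq:U}, we have
$\rho^{-1}\vc(g\cdot a)\wl\eta\vc g^*\xi=g\wl(\rho^{-1}\vc a\wl\eta\vc\xi)=\id$.
\end{proof}

For a monad $m$, let $\Alg_w(m)$ be the category of algebras with domain $w$
and their homomorphisms. By Proposition~\ref{prop:restrict} and
Lemma~\ref{lem:hom}(1), an algebra $R=(r,\xi)$ with domain $e$ gives functors
\[
  \Phi^R_w:\B(w,e)\to\Alg_w(m),\qquad g\mapsto g^*R,\qquad\tau\mapsto\tau\wri r .
\]

\begin{defi}
\label{def:em}
The algebra $R$ is \textbf{universal} if every $\Phi^R_w$ is an equivalence.
We then call $e$ an \textbf{Eilenberg-Moore object} of $m$, with projection
$r$.
\end{defi}

\begin{rem}
The definition in \cite{vdW25} uses 1-cells $(a,\theta)$ from the identity
monad on $w$ to $m$ in place of algebras. The two agree under the substitution
$\xi=\theta\vc\lambda_a$. Indeed, \eqref{eq:U} and naturality give
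$\theta^{(2)}\vc\lambda_1\wri a=\alpha\vc\xi\wri t\vc\theta$. So
\eqref{eq:mor} says that $(a,\xi)$ is an algebra, and \eqref{eq:cell} says that
$\tau$ is a homomorphism. The functor required to be an equivalence in
\cite{vdW25} sends $g$ to $(g\cdot r,\ g^*\xi\vc\lambda^{-1})$ and $\tau$ to
$\tau\wri r$, so it becomes $\Phi^R_w$.
\end{rem}

\begin{exa}
\label{exa:em}
Let $T$ be a monad on a univalent category $\CC$. Its Eilenberg-Moore category
$\EM(T)$ is univalent by the structure identity principle
\cite[Theorem~9.8.2]{HoTT}, since two algebra structures on an object are
equal as soon as the identity is a morphism between them. The forgetful
functor, with the structure maps as its action, is an algebra $R$ in
$\UnivCat$. An algebra with domain $\mathsf W$ is a functor
$A:\mathsf W\to\CC$ with a natural family of $T$-algebra structures $\xi_W$
on $AW$. It is the restriction of $R$ along $W\mapsto(AW,\xi_W)$.
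Homomorphisms are the natural transformations whose components are morphisms
in $\EM(T)$. Hence $R$ is universal.
\end{exa}

\section{Duality and Kleisli Objects}
\label{sec:kleisli}

In this section, juxtaposition denotes application of functors, while
morphisms are still composed diagrammatically. Let $T$ be a monad on a
univalent category $\CC$. We write $\Kl(T)$ for the full subcategory of
$\EM(T)$ on the algebras that are merely isomorphic to some free algebra
$FX=(TX,\mu_X)$. As a full subcategory of a univalent category, it is
univalent.

The functor $F$, with values in either $\EM(T)$ or $\Kl(T)$, is left adjoint
to the forgetful functor $U$. The unit is $\eta$, the counit $\eps_A$ is the
structure map of $A$, and the triangle equalities are unit laws of $A$ and of
$T$. Since $UF=T$ and $U\eps F=\mu$, both adjunctions induce $T$.

It remains to prove the universal property of $\Kl(T)$. An algebra for $T$ in
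$\UnivCat^{\op}$, which we call an \textbf{opalgebra}, is a functor
$G:\CC\to\DD$ with a natural transformation $\kappa:GT\To G$ such that
\[
  G\eta_X\cdot\kappa_X=\id,\qquad\kappa_{TX}\cdot\kappa_X=G\mu_X\cdot\kappa_X .
\]
A homomorphism is a transformation $\tau:G\To G'$ with
$\kappa_X\cdot\tau_X=\tau_{TX}\cdot\kappa'_X$. The pair $(F,\eps F)$ is an
opalgebra by the monad laws, and its restriction along $H:\Kl(T)\to\DD$ is
$(HF,H\eps F)$.

\begin{problem}
\label{prob:kleisli}
Given a univalent category $\DD$, to exhibit $H\mapsto(HF,H\eps F)$ as an
equivalence from functors $\Kl(T)\to\DD$ to opalgebras with values in $\DD$.
\end{problem}

\begin{construction}{prob:kleisli}
\label{con:kleisli}
For an opalgebra $(G,\kappa)$ and $A:\Kl(T)$, consider the parallel pair
\[
  P_A:\qquad\kappa_{UA},\ GU\eps_A\ :\ GTUA\rightrightarrows GUA ,
\]
which is natural in $A$. We claim that \emph{$\kappa_X$ is a coequalizer of
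$P_{FX}$}. By the opalgebra laws, it coequalizes the pair and is a split
epimorphism. If $h$ also coequalizes the pair, then $h$ factors through
$\kappa_X$:
\[
  h=GT\eta_X\cdot G\mu_X\cdot h=GT\eta_X\cdot\kappa_{TX}\cdot h
   =\kappa_X\cdot G\eta_X\cdot h .
\]

\emph{Split essential surjectivity.} Coequalizers are unique up to unique
isomorphism and $\DD$ is univalent, so the type of coequalizers of $P_A$ is a
proposition. To inhabit it we may therefore assume $A\cong FX$, and then the
claim applies. This gives a coequalizer $q_A:GUA\to HA$ for every $A$. By the
universal property, $H$ is a functor in the unique way that makes $q$ natural.
By the claim, there are isomorphisms $i_X:HFX\cong GX$ with
$q_{FX}\cdot i_X=\kappa_X$. They are natural because $q$ and $\kappa$ are
natural and each $q_A$ is epic. They form a homomorphism because
\[
  q_{FTX}\cdot H\eps_{FX}\cdot i_X=G\mu_X\cdot\kappa_X
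  =\kappa_{TX}\cdot\kappa_X=q_{FTX}\cdot i_{TX}\cdot\kappa_X .
\]

\emph{Full faithfulness.} Let $\tau:(HF,H\eps F)\to(H'F,H'\eps F)$ be a
homomorphism, and form $P_A$ for $(HF,H\eps F)$. Then $H\eps_A$ is a
coequalizer of $P_A$: this is a proposition, it is invariant under
isomorphisms of $A$, and for $A=FX$ it is the claim. Moreover,
\[
  H\eps_{FUA}\cdot\tau_{UA}\cdot H'\eps_A
  =\tau_{TUA}\cdot H'\eps_{FUA}\cdot H'\eps_A
  =HFU\eps_A\cdot\tau_{UA}\cdot H'\eps_A ,
\]
where the second step is naturality of $\eps$ and $\tau$. So there is a unique
$\sigma_A:HA\to H'A$ with
\begin{equation}
\label{eq:sigma}
  H\eps_A\cdot\sigma_A=\tau_{UA}\cdot H'\eps_A .
\end{equation}
The family $\sigma$ is natural because $H\eps_A$ is epic and the other
families in \eqref{eq:sigma} are natural. We have $\sigma_{FX}=\tau_X$ because
$\tau$ is a homomorphism. Finally, every natural $\sigma:H\To H'$ with
$\sigma F=\tau$ satisfies \eqref{eq:sigma}, so $\sigma$ is unique.
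\end{construction}

Together with Example~\ref{exa:em}, this proves Theorem~\ref{thm:main}(3).

\section{Monads and Adjunctions}
\label{sec:adj}

Let $(l,r,\eta,\eps)$ be adjunction data with $l:x\to y$. We do not yet assume
the triangle equalities. Define
\begin{equation}
\label{eq:data}
  t=l\cdot r,\qquad
  \xi=\alpha_{r,l,r}\vc\eps\wri r\vc\lambda_r:r\cdot t\To r,\qquad
  \mu=l^*\xi:t\cdot t\To t .
\end{equation}
Unfolded, $\mu$ is the usual multiplication
$\alpha^{-1}\vc l\wl\alpha\vc l\wl(\eps\wri r)\vc l\wl\lambda$. For
$b:w\to y$, we put
\[
  \eps_b=\alpha^{-1}_{b,r,l}\vc b\wl\eps\vc\rho_b:(b\cdot r)\cdot l\To b .
\]
In this notation, the composites of Definition~\ref{def:adj} are
\begin{equation}
\label{eq:delta}
  \Delta_l=\lambda^{-1}\vc\eta\wri l\vc\eps_l,\qquad
  \Delta_r=\rho^{-1}\vc r\wl\eta\vc\xi .
\end{equation}
Thus $\Delta_r=\id$ says that $(r,\xi)$ is unital. The next lemma relates
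$\Delta_l$ to the third monad law.

\begin{lem}
\label{lem:counit}
For all adjunction data we have
\begin{enumerate}
\item $b^*\xi=\alpha_{b\cdot r,l,r}\vc\eps_b\wri r$ for every $b:w\to y$;
\item $\lambda_t^{-1}\vc\eta\wri t\vc\mu=\Delta_l\wri r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we apply \eqref{eq:P} for $b,r,l,r$, and then naturality and
\eqref{eq:T}:
\begin{align*}
  b^*\xi
  &=\alpha^{-1}_{b,r,t}\vc b\wl\alpha_{r,l,r}\vc b\wl(\eps\wri r)\vc b\wl\lambda_r\\
  &=\alpha_{b\cdot r,l,r}\vc\alpha^{-1}_{b,r,l}\wri r\vc
    \alpha^{-1}_{b,r\cdot l,r}\vc b\wl(\eps\wri r)\vc b\wl\lambda_r\\
  &=\alpha_{b\cdot r,l,r}\vc\alpha^{-1}_{b,r,l}\wri r\vc
    (b\wl\eps)\wri r\vc\rho_b\wri r .
\end{align*}
For (2), we take $b=l$ in (1). By naturality, the left side is then
$\lambda_t^{-1}\vc\alpha_{1,l,r}\vc(\eta\wri l\vc\eps_l)\wri r$, and
$\lambda_t^{-1}\vc\alpha_{1,l,r}=\lambda_l^{-1}\wri r$ by \eqref{eq:U}.
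\end{proof}

\begin{problem}
\label{prob:adj-mnd}
Given an adjunction $l\dashv r$, to construct a monad with underlying 1-cell
$l\cdot r$.
\end{problem}

\begin{construction}{prob:adj-mnd}
\label{con:adj-mnd}
We take $(x,t,\eta,\mu)$ from \eqref{eq:data} and write $R=(r,\xi)$, so that
$M=l^*R$. By Lemma~\ref{lem:hom}, $\xi$ is a composite of homomorphisms:
\[
  r^*M=r^*l^*R\xrightarrow{\ \alpha\ }(r\cdot l)^*R
  \xrightarrow{\ \eps\wri r\ }1^*R\xrightarrow{\ \lambda\ }R .
\]
So $R$ is associative, and it is unital since $\Delta_r=\id$. By
Proposition~\ref{prop:restrict}, $M=l^*R$ is an algebra, which gives the first
two monad laws. The third is Lemma~\ref{lem:counit}(2) with $\Delta_l=\id$.
\end{construction}

For the converse, we read this argument backwards.

\begin{problem}
\label{prob:mnd-adj}
Given a monad $m=(x,t,\eta,\mu)$ and a universal algebra $R=(r,\xi)$ with
domain $e$, to construct an adjunction $l\dashv r$ and an adjoint equivalence
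in $\Mnd(\B)$ between the induced monad and $m$.
\end{problem}

\begin{construction}{prob:mnd-adj}
\label{con:mnd-adj}
Since $M$ is an algebra, universality gives $l:x\to e$ and an invertible
homomorphism $\varphi:l^*R\to M$. By Lemma~\ref{lem:hom} and associativity of
$R$, we have a homomorphism
\begin{equation}
\label{eq:counit}
  (r\cdot l)^*R\xrightarrow{\ \alpha^{-1}\ }r^*l^*R
  \xrightarrow{\ r\wl\varphi\ }r^*M\xrightarrow{\ \xi\ }R
  \xrightarrow{\ \lambda^{-1}\ }1^*R .
\end{equation}
By universality, it equals $\eps\wri r$ for a unique $\eps:r\cdot l\To1$. We
put $\eta'=\eta\vc\varphi^{-1}$.

Let $t'$, $\xi'$ and $\mu'$ be given by \eqref{eq:data} for the adjunction
data $(l,r,\eta',\eps)$. By the choice of $\eps$, we have
$\xi'=r\wl\varphi\vc\xi$. So $\Delta_r=\rho^{-1}\vc r\wl\eta\vc\xi=\id$ by
\eqref{eq:delta}. Naturality gives $\mu'=l^*\xi'=t'\wl\varphi\vc l^*\xi$, and
since $\varphi$ is a homomorphism, we get
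\begin{equation}
\label{eq:phi}
  \mu'\vc\varphi=t'\wl\varphi\vc\varphi\wri t\vc\mu .
\end{equation}
Now Lemma~\ref{lem:counit}(2), equation \eqref{eq:phi}, naturality and the
third monad law give
\[
  \Delta_l\wri r\vc\varphi
  =\lambda^{-1}\vc\eta'\wri t'\vc t'\wl\varphi\vc\varphi\wri t\vc\mu
  =\varphi\vc\lambda^{-1}\vc\eta\wri t\vc\mu=\varphi .
\]
Hence $\Delta_l\wri r=\id$, and $\Delta_l=\id$ because $\Phi^R_x$ is faithful.
So $l\dashv r$. By \eqref{eq:phi} and the definition of $\eta'$, the 2-cell
$\varphi$ is an invertible monad map from the induced monad to $m$.
Construction~\ref{con:iso} turns it into an adjoint equivalence.
\end{construction}

This proves parts (1) and (2) of Theorem~\ref{thm:main}.

\section{Monadic Adjunctions}
\label{sec:monadic}

We need to know that adjoint equivalences are detected on hom-categories. This
is the case of Construction~\ref{con:mnd-adj} for an identity monad.

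\begin{lem}
\label{lem:equiv}
A 1-cell $k:y\to e$ is an adjoint equivalence exactly when
$(-\cdot k):\B(w,y)\to\B(w,e)$ is an equivalence for every $w$.
\end{lem}

\begin{proof}
If $k$ has an inverse $j$, then $(-\cdot j)$ is inverse to $(-\cdot k)$ up to
natural isomorphism.

For the converse, consider the identity monad on $e$. Its unital actions are
the pairs $(a,\rho_a)$, and every 2-cell between these is a homomorphism. By
\eqref{eq:U}, they include $M$ and are closed under restriction, so they are
associative. Thus the category of algebras with domain $w$ is isomorphic to
$\B(w,e)$, and the hypothesis says that $(k,\rho_k)$ is universal.
Construction~\ref{con:mnd-adj} gives $j\dashv k$ with invertible unit
$\varphi^{-1}$. Every factor of $\eps\wri k$ in \eqref{eq:counit} is
invertible, and $(-\cdot k)$ is fully faithful, so $\eps$ is invertible too.
\end{proof}

Fix an adjunction $l\dashv r$ with $l:x\to y$. Let $m$ and $R=(r,\xi)$ be the
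monad and the algebra of Construction~\ref{con:adj-mnd}.

\begin{problem}
\label{prob:hom-adj}
Given an object $w$, to construct an adjunction
$(-\cdot l)\dashv(-\cdot r)$ between $\B(w,x)$ and $\B(w,y)$.
\end{problem}

\begin{construction}{prob:hom-adj}
The unit is $\eta_a=\rho^{-1}\vc a\wl\eta\vc\alpha_{a,l,r}$ and the counit is
$\eps_b$. Both are composites of natural families. By
Lemma~\ref{lem:counit}(1), the equality $\eta_{b\cdot r}\vc\eps_b\wri r=\id$
says that $b^*R$ is unital, which holds by Proposition~\ref{prop:restrict}.
For the other equality, we apply \eqref{eq:P} for $a,l,r,l$, and then
naturality, \eqref{eq:T} and \eqref{eq:U}:
\begin{align*}
  \eta_a\wri l\vc\eps_{a\cdot l}
  &=(\rho^{-1}\vc a\wl\eta)\wri l\vc\alpha^{-1}_{a,t,l}\vc
    a\wl\alpha^{-1}_{l,r,l}\vc\alpha_{a,l,r\cdot l}\vc(a\cdot l)\wl\eps\vc\rho\\
  &=a\wl(\lambda^{-1}\vc\eta\wri l)\vc a\wl\alpha^{-1}_{l,r,l}\vc
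    a\wl(l\wl\eps\vc\rho)
   =a\wl\Delta_l=\id .\qedhere
\end{align*}
\end{construction}

We write $T_w$ for the monad on $\B(w,x)$ induced by this adjunction. Its
comparison functor $K_w:\B(w,y)\to\EM(T_w)$ sends $b$ to
$(b\cdot r,\ \eps_b\wri r)$ and $\tau$ to $\tau\wri r$.

\begin{defi}
Suppose that $m$ has a universal algebra $E$ with domain $e$. Universality
gives a \textbf{comparison 1-cell} $k:y\to e$ with an invertible homomorphism
$\chi:k^*E\to R$. The adjunction is \textbf{monadic} if $k$ is an adjoint
equivalence. It is \textbf{representably monadic} if every $K_w$ is an
equivalence.
\end{defi}

When $\B$ is locally univalent, Example~\ref{exa:em} shows that $K_w$ is the
comparison 1-cell in $\UnivCat$. So these are the notions of \cite{vdW25}.

\begin{thm}
\label{thm:monadic}
If $m$ has an Eilenberg-Moore object, then the following are equivalent.
\begin{enumerate}
\item[(a)] The adjunction is monadic.
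\item[(b)] The algebra $R$ is universal.
\item[(c)] The adjunction is representably monadic.
\end{enumerate}
\end{thm}

\begin{proof}
For $b:w\to y$, Lemma~\ref{lem:hom} gives invertible homomorphisms
\[
  (b\cdot k)^*E\xrightarrow{\ \alpha^{-1}\ }b^*k^*E
  \xrightarrow{\ b\wl\chi\ }b^*R ,
\]
natural in $b$. So $\Phi^R_w$ is isomorphic to $(-\cdot k)$ followed by the
equivalence $\Phi^E_w$. By Lemma~\ref{lem:equiv}, (a) and (b) are equivalent.

To compare (b) and (c), we send a 2-cell $\beta:(a\cdot l)\cdot r\To a$ to the
action $\bar\beta=\alpha_{a,l,r}\vc\beta$. This is a bijection. The laws of a
$T_w$-algebra are
\[
  \eta_a\vc\beta=\id,\qquad
  \eps_{a\cdot l}\wri r\vc\beta=(\beta\wri l)\wri r\vc\beta .
\]
The first says that $\bar\beta$ is unital. Precompose the second with the
invertible 2-cell $\alpha_{a,l,r}\wri t\vc\alpha_{(a\cdot l)\cdot r,l,r}$. By
Lemma~\ref{lem:counit}(1) and Lemma~\ref{lem:hom}(4), its left side becomes
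\[
  \alpha_{a,l,r}\wri t\vc(a\cdot l)^*\xi\vc\beta=a^*\mu\vc\bar\beta .
\]
By naturality, its right side becomes $\bar\beta\wri t\vc\bar\beta$. So the
second law says that $\bar\beta$ is associative. Naturality also shows that
morphisms of $T_w$-algebras are the same as homomorphisms. We obtain an
isomorphism of categories $\EM(T_w)\cong\Alg_w(m)$, and by
Lemma~\ref{lem:counit}(1) it carries $K_w$ to $\Phi^R_w$. Hence (b) and (c)
are equivalent.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:concl}

The passage between monads and adjunctions needs little coherence. Once
associators and unitors are known to be homomorphisms, the associativity laws
and the existence of the counit follow by composition. One further identity
handles the remaining unit law and monadicity. Univalence enters
Theorem~\ref{thm:main} only through part (3), where it makes the type of
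coequalizers a proposition. It would be interesting to formalize these proofs,
and to see whether the same coequalizer can replace the enriched Rezk
completion in the construction of enriched Kleisli objects in \cite{vdW26}.

\end{document}
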